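\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{asm*}{Assumptions}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\DeclareMathOperator{\Var}{Var}

\title{Excited random walks with general cookie stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study excited random walks on $\Z$ whose cookie stacks are i.i.d.\ but need not be bounded, periodic or Markovian. For uniformly elliptic stacks our only hypothesis is that the log-odds of left to right steps at a single site lie in the domain of attraction of some random variable $\zeta$, at a rate which is regularly varying with index $\gamma$. If $\kappa>0$ solves $Ee^{\kappa\zeta}=1$, then the thresholds for transience, ballisticity and strong transience are $\kappa=\gamma$, $1+\gamma$ and $1+2\gamma$. For non-arithmetic $\zeta$ the transient walk obeys a functional limit theorem with stable index $\min\{\kappa/(1+\gamma),2\}$. We also give series tests at the thresholds.

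Random walk in random environment has $\gamma=0$, the usual cookie walks have $\gamma=1$, and all intermediate values occur. As applications we extend the theorems of Kosygina and Peterson from finite to countable Markov chains, answer their questions on transient functional limits and strong transience, and treat infinite stacks with finite total drift.
\end{abstract}

\maketitle

\section{Introduction}

An excited random walk (ERW), or cookie random walk, is a nearest-neighbor walk on $\Z$ whose bias at a site may change whenever the site is revisited \cite{BW,Ze}. The biases are listed in a \emph{cookie environment} $\w\in[0,1]^{\Z\times\N}$. The walk $(X_n)_{n\ge0}$ starts at $0$. At its $j$-th visit to $x$ it moves to $x+1$ with probability $\w_x(j)$ and to $x-1$ otherwise. The sequence $(\w_x(j))_{j\ge1}$ is the \emph{cookie stack} at $x$.

For i.i.d.\ stacks with boundedly many biased cookies, the mean total drift $\delta$ of a stack governs the walk. It is transient to the right if and only if $\delta>1$, ballistic if and only if $\delta>2$, and strongly transient if and only if $\delta>3$. In the transient case its limit laws have stable index $\min\{\delta/2,2\}$ \cite{BS1,BS2,KZ1,KM,KZ2,KZ3}.

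For infinite stacks, recurrence criteria were found for non-negative drifts \cite{Ze}, for periodic stacks \cite{KOS}, and for deterministic stacks with finite total drift \cite{Le}. Kosygina and Peterson \cite{KP} obtained recurrence and ballisticity criteria and one-dimensional limit laws for stacks generated by a finite Markov chain. Later work on their model concerns the recurrent regime \cite{KMP}; see also \cite{KMMP}. Random walk in random environment is formally an ERW too, but it has a different phase diagram \cite{KKS,Pe}.

In this paper we derive both phase diagrams, and a continuum of others, from one scaling hypothesis on a single stack.

\subsection{Description of the model}

The stacks are i.i.d.\ in $x$ throughout. Given $\w$, let $\xi_x(j)$ be independent Bernoulli$(\w_x(j))$ variables. At its $j$-th visit to $x$ the walk steps right if $\xi_x(j)=1$ (a \emph{success}) and left if $\xi_x(j)=0$ (a \emph{failure}). We write $P$ and $E$ for the averaged law and expectation, and we drop $x$ when only one site is involved. Let $F_m$ be the number of failures before the $m$-th success, and set
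\[
 \chi_m=\log\frac{1+F_m}{m},\qquad m\ge1.
\]

\begin{asm*}\
\begin{enumerate}
\item[(A1)] Almost surely there are infinitely many successes and infinitely many failures. For each $k$, the events $\xi(1)=\dots=\xi(k)=0$ and $\xi(1)=\dots=\xi(k)=1$ have positive probability.
\item[(A2)] There are positive integers $a_m$ such that the sum of $a_m$ independent copies of $\chi_m$ converges in law to a real random variable $\zeta$ with $P(\zeta=0)<1$. Either $a_m\equiv1$, and then we put $\gamma=0$, or $a_m\to\infty$ and $(a_m)$ is regularly varying with index $\gamma\ge0$.
\item[(A3)] Let $\kappa=\sup\{\beta\ge0:Ee^{\beta\zeta}\le1\}\in[0,\infty]$. For some $\alpha>\kappa$, or for all $\alpha$ if $\kappa=\infty$,
\[
 \sup_m a_mE[e^{\alpha\chi_m};\chi_m>1]<\infty.
\]
\end{enumerate}
\end{asm*}

Assumption (A3) follows from (A2) under the one-sided ellipticity condition
\begin{equation}\tag{E}\label{E}
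 \text{there are $c>0$ and $j_0$ such that a.s.\ $\w(j)\ge c$ for all $j\ge j_0$;}
\end{equation}
see Lemma~\ref{lem:ell}. Thus if all cookies lie in an interval $[c,1-c]$, as they do in \cite{KP}, then (A2) is the only hypothesis.

\subsection{Main results}

We call the walk \emph{transient} if $X_n\to+\infty$ a.s. A transient walk has a deterministic speed $v=\lim X_n/n$, and it is \emph{ballistic} if $v>0$. It is \emph{strongly transient} if its first return time $T^+$ to $0$ satisfies $E[T^+;T^+<\infty]<\infty$. A walk which is not transient has $P(X_n\to+\infty)=0$ and $\limsup X_n/n\le0$ (Lemma~\ref{lem:cut}). Statements about the left direction follow on replacing $\w$ by $1-\w$. By (A1), a walk which is transient in neither direction visits every site infinitely often.

\begin{thm}\label{th:crit}
Assume {\rm(A1)--(A3)} and $(\gamma,\kappa)\ne(0,0)$. Each property below holds if $\kappa$ exceeds its threshold and fails if $\kappa$ is below its threshold.
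\[
\begin{array}{l|c|l}
\text{property}&\text{threshold}&\text{series}\\ \hline
\text{transience}&\gamma&\sum_n n^{-1}a_nH(n)\\
\text{ballisticity}&1+\gamma&\sum_n a_nH(n)\\
\text{strong transience}&1+2\gamma&\sum_n a_n^2H(n)
\end{array}
\]
If $0<\kappa<\infty$, there is a slowly varying function $\ell$, defined in \eqref{eq:ell}, such that with $H(n)=n^{-\kappa}\ell(n)$ each property is equivalent to the convergence of its series. In the last row this equivalence is asserted for $\gamma>0$.
\end{thm}

Under a mild regularity condition, $H$ can be computed from a single stack.

\begin{thm}\label{th:ell}
Assume {\rm(A1)--(A3)} and $0<\kappa<\infty$. For all large $m$, say $m\ge m_0$, the equation $Ee^{\beta\chi_m}=1$ has a unique positive root $\kappa_m$, and $\kappa_m\to\kappa$. If
\begin{equation}\label{eq:osc}
 \sum_{j:\,2^j\ge m_0}\ \max_{2^j\le m,m'\le2^{j+1}}|\kappa_m-\kappa_{m'}|<\infty,
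\end{equation}
then $H(n)\sim c\exp\big(-\sum_{m=m_0}^n\kappa_m/m\big)$ for some $c\in(0,\infty)$.
\end{thm}

Let $T_x$ be the hitting time of $x$. In the next theorem $\Rightarrow$ denotes weak convergence in the $M_1$ topology on $D[0,\infty)$. For continuous limits this is equivalent to convergence in the $J_1$ topology.

\begin{thm}\label{th:lim}
Assume {\rm(A1)--(A3)}, that $\kappa>0$, and that the walk is transient. Put $s=\kappa/(1+\gamma)$. If $s<2$, assume that $\zeta$ is non-arithmetic. Then there are $b_n>0$, regularly varying with index $1/(s\wedge2)$, and $d_n\ge0$ such that
\begin{equation}\label{eq:Tlim}
 \frac{T_{\fl{nt}}-nd_nt}{b_n}\Rightarrow\mathcal S(t).
\end{equation}
Here $\mathcal S$ is a standard Brownian motion if $s\ge2$, and a non-degenerate $s$-stable L\'evy process without negative jumps if $s<2$.
\begin{enumerate}
\item[(i)] If $s<1$, then $d_n=0$, $\mathcal S$ is a subordinator, and $X_{\fl{b_nt}}/n\Rightarrow\inf\{u:\mathcal S(u)>t\}$.
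\item[(ii)] If $s>1$, then $d_n=1/v$. If $s=1$, then $d_n$ is slowly varying. In both cases
\[
 \frac{X_{\fl{nd_nt}}-nt}{b_n/d_n}\Rightarrow-\mathcal S(t).
\]
\item[(iii)] We have $b_n\sim c\sqrt n$ if and only if $\kappa=\infty$ or $\sum_nna_n^2H(n)<\infty$.
\item[(iv)] Suppose that $\zeta$ is non-arithmetic and that $a_n/n^\gamma$ and $\ell(n)$ have limits in $(0,\infty)$. Then $b_n\sim cn^{1/s}$ for $s<2$, $b_n\sim c\sqrt{n\log n}$ for $s=2$, and $d_n\sim c'\log n$ for $s=1$.
\end{enumerate}
\end{thm}

We turn to concrete classes of stacks. In the non-critical case a law of large numbers inside the stack suffices, with no mixing and no rate of convergence.

\begin{cor}\label{cor:noncrit}
Assume {\rm(A1)}, \eqref{E}, and that $k^{-1}\sum_{j\le k}\w(j)$ converges a.s.\ to a possibly random $\bar p<1$ with $P(\bar p\ne1/2)>0$. Then {\rm(A2)} and {\rm(A3)} hold with $a_m\equiv1$ and $\zeta=\log((1-\bar p)/\bar p)$. In particular, if $\bar p\ge1/2$ a.s., the walk is strongly transient and ballistic, and it satisfies the functional central limit theorem with normalization $\sqrt n$.
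\end{cor}

Call a stack \emph{regenerative} if it is a concatenation of independent finite blocks $B_0,B_1,\dots$, of which $B_1,B_2,\dots$ are non-empty and identically distributed. Let $\lambda_i$ be the length of $B_i$. A function of a Markov chain on a countable state space is regenerative as soon as some state is a.s.\ visited infinitely often: cut the stack at the visits to that state. With $y_j=1-2\xi(j)$, put
\begin{equation}\label{eq:par}
 \nu=\frac{2}{E\lambda_1}E\Big(\sum_{j\in B_1}y_j\Big)^2,\qquad
 \theta=1+E\sum_{j\in B_0}y_j-\frac2{E\lambda_1}E\sum_{\substack{i,j\in B_1\\ i<j}}\xi(i)y_j,\qquad
 \delta=1-\frac{2\theta}\nu.
\end{equation}
Let $\tilde\delta$ be the value of $\delta$ for the environment $1-\w$.

\begin{cor}\label{cor:reg}
Let the stacks be regenerative with values in $[c,1-c]$ for some $c>0$. Assume that $E\lambda_0<\infty$, $E\lambda_1^2<\infty$ and $E\sum_{j\in B_1}y_j=0$.
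\begin{enumerate}
\item[(i)] {\rm(A1)--(A3)} hold with $a_m=m$, a normal $\zeta$, and $\kappa=\delta^+$. Also $\delta+\tilde\delta=1-2/\nu$.
\item[(ii)] Suppose in addition that $E[\lambda_0\log^+\lambda_0]+E[\lambda_1^2\log\lambda_1]<\infty$. Then the walk is transient if and only if $\delta>1$, ballistic if and only if $\delta>2$, and strongly transient if and only if $\delta>3$. For $\delta>1$, Theorem~\ref{th:lim} holds with $s=\delta/2$, and its part {\rm(iv)} applies.
\end{enumerate}
\end{cor}

For a finite chain the block lengths have exponential tails, $\theta=\lim E[1+F_m-m]$, and $\nu=\lim\Var(F_m)/m$. So $\delta$ is the parameter of \cite[Sections 4 and 6]{KP}. Corollaries~\ref{cor:noncrit} and~\ref{cor:reg} therefore contain the four main theorems of \cite{KP}. They also answer the questions on transient functional limits and on strong transience in \cite[Section 1.3]{KP}.

Finally, let $\Delta_k=\sum_{j\le k}(2\w(j)-1)$ and $\Lambda=\sum_{j\ge1}|2\w(j)-1|$.

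\begin{cor}\label{cor:drift}
Assume {\rm(A1)}, \eqref{E}, that $\Delta_k$ converges a.s., and that $E\sup_k|\Delta_k|<\infty$. Put $\delta=E\Delta_\infty$.
\begin{enumerate}
\item[(i)] {\rm(A2)} and {\rm(A3)} hold with $a_m=m$, a normal $\zeta$, and $\kappa=\delta^+$.
\item[(ii)] If $\delta>0$ and $E[\Lambda\log^+\Lambda]<\infty$, then $H(n)\sim c\exp(-\sum_{m\le n}E\Delta_m/m)$.
\item[(iii)] If all $\w(j)\ge1/2$, then the walk is ballistic if and only if $\delta>2$, and strongly transient if and only if $\delta>3$.
\end{enumerate}
\end{cor}

For the non-negative drifts in (iii), the hypotheses reduce to (A1) and $\delta<\infty$.

\subsection{An overview of ideas and open questions}

\emph{(1) Branching and renewal structure.} As in \cite{KKS,BS1,BS2,KZ1}, we express the hitting times through the total progeny of excursions of a Markov chain $Z$, the backward branching-like process (BLP). For strong transience we add an exact identity which comes from the duality, in the sense of Siegmund \cite{Si}, between $Z$ and the forward BLP.

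\emph{(2) L\'evy approximation.} In \cite{KM,KP} the chain $Z$ is compared with a squared Bessel process. We compare $\log Z$, after a time change, with a L\'evy process. This device and the Lyapunov functions $z^\beta$ are taken from Bertoin and Kortchemski \cite{BK}, whose hypotheses are essentially (A2) and (A3) with $\gamma>0$. They study chains started from a high level, and their results already give positive recurrence of $Z$ for $0<\gamma<\kappa$.

\emph{(3) Rare large excursions.} We need exact tails for the chain started from its lowest level. As in \cite{KKS}, we cut an excursion when it first becomes high and approximate the rest by a perpetuity. The key point is that the $\kappa$-th moment of the chain at this cut is slowly varying in the level (Lemma~\ref{lem:u}). This requires no rate of convergence in (A2), no concentration bound and no limit law for the overshoot. Under stronger assumptions on the jumps, related estimates for stationary laws and excursions appear in \cite{Ko,DKW,HMW}.

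Some cases remain open. We do not treat $(\gamma,\kappa)=(0,0)$, strong transience at $(\gamma,\kappa)=(0,1)$, or limit laws for arithmetic $\zeta$ when $s<2$. We also do not study scaling limits of recurrent walks.

\subsection{Examples}

The last two examples are verified in the appendix.

\begin{ex}[Boundary cases]
Take a deterministic stack with values in $(0,1)$ and $\Delta_k=\delta+B/\log k$ for large $k$, where $\delta>0$. Corollary~\ref{cor:drift} gives $H(n)\sim cn^{-\delta}(\log n)^{-B}$. For $\delta=1,2,3$ the walk is respectively transient, ballistic, or strongly transient if and only if $B>1$. So the factor $\ell$ cannot be omitted. That transience is possible at $\delta=1$ was shown in \cite{Le}.
\end{ex}

\begin{ex}[Intermediate exponents]\label{ex:gamma}
Let $\gamma\in(0,1)$, let $B$ be a constant, and let $A=\pm1$ be a fair sign attached to the stack. Suppose that the cookies lie in $[c,1-c]$ and that
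\[
 \Delta_k=Ak^{1-\gamma/2}+Bk^{1-\gamma}+O(1)
\]
with a deterministic error bound. Then (A2) holds with this $\gamma$, a normal $\zeta$, and $\kappa=(B+\gamma/2)^+$.
\end{ex}

\begin{ex}[Two moments are not enough]\label{ex:jump}
Let $P(N\ge k)=1/k$ for $k\ge1$. Begin the stack with a fixed finite pile of cookies in $(0,1)$ of total drift $D$. Continue with $N$ cookies equal to $1/3$, then $N$ cookies equal to $2/3$, and then $1/2$ forever. The limits $\theta=\lim E[1+F_m-m]$ and $\nu=\lim\Var(F_m)/m$ exist. For suitable $D$ we have $1-2\theta/\nu>4$, and yet the limit law is not Gaussian. So the limit theorem of \cite{KP} does not extend to all uniformly elliptic stacks for which these two limits exist. This stack is regenerative with $E\lambda_0^p<\infty$ for all $p<1$.
\end{ex}

\subsection{Structure of the paper}

Section~\ref{sec:blp} introduces the two BLPs and reduces Theorems~\ref{th:crit} and~\ref{th:lim} to Theorem~\ref{th:blp}. Section~\ref{sec:tails} proves Theorems~\ref{th:blp} and~\ref{th:ell}. Section~\ref{sec:verify} proves the corollaries.

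The positive constants $c,C,K$ may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$ for large arguments. We also write $a(x)=a_{\fl x}$, and $\kappa/\gamma=\infty$ if $\gamma=0$. The uniform convergence theorem, Potter's bounds and Karamata's theorem \cite[Chapter 1]{BGT} are used freely.

\section{The associated branching-like processes}\label{sec:blp}

\subsection{The backward branching-like process}

The maps $G_x(m)=1+F^x_m$, $x\in\Z$, are i.i.d.\ non-decreasing maps of $\N$. Let $Z$ be the Markov chain on $\N$ which moves from $m$ to a fresh copy of $1+F_m=me^{\chi_m}$, and let $P_m$ be its law from $m$. Thus $Z-1$ is the backward BLP of \cite{KP}. By (A1), every state can jump to $1$, and $1$ can jump to arbitrarily high states. Put
\[
 \sigma=\inf\{i\ge1:Z_i=1\},\qquad\tau_n=\inf\{i\ge0:Z_i\ge n\},\qquad W=\sum_{i=0}^{\sigma-1}(2Z_i-1).
\]
Let $\mu=E_1\sigma$, and let $\pi$ be the stationary law of $Z$ when $\mu<\infty$. The next lemma is essentially known \cite{BS1,KZ1,ABO}. We prove it under (A1) alone.

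\begin{lem}\label{lem:cut}
If $\mu=\infty$, then $P(X_n\to\infty)=0$ and $\limsup X_n/n\le0$ a.s.

If $\mu<\infty$, the walk is transient, and there are infinitely many sites $0\le x_0<x_1<\cdots$ from which it never steps left. The pairs
\[
 (\sigma_k,W_k)=(x_k-x_{k-1},\,T_{x_k}-T_{x_{k-1}}),\qquad k\ge1,
\]
are i.i.d.\ with the $P_1$-law of $(\sigma,W)$. Hence $X_n/n\to v=\mu/E_1W$ a.s. Also $ET_1\le E_1W$.
\end{lem}

\begin{proof}
Let $V^n_n=1$ and $V^n_x=G_x(V^n_{x+1})$ for $x<n$. Then $(V^n_{n-i})_{i\ge0}$ has law $P_1$. By monotonicity, $V^n_x$ increases with $n$ to a limit $V_x\le\infty$.

For $n\ge1$ let $\mathcal D^n_x$ count the left steps from $x$ before $T_n$. Whenever the walk stands at $x$ before $T_n$, it has stepped right from $x$ at most $\mathcal D^n_{x+1}$ times. So $1+\mathcal D^n_x\le G_x(1+\mathcal D^n_{x+1})$. If $T_n<\infty$ and $0\le x<n$, the last step from $x$ before $T_n$ is right step number $1+\mathcal D^n_{x+1}$, and equality holds. By induction,
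\begin{equation}\label{eq:DV}
 \mathcal D^n_x\le V^n_x-1\quad(x\le n),\qquad\text{with equality if $x\ge0$ and $T_n<\infty$.}
\end{equation}

Let $\mu=\infty$. Then $Z_k\to\infty$ in probability, so $V_0=\infty$ a.s. By \eqref{eq:DV} this excludes $X_n\to\infty$. Moreover $T_n\ge\sum_{x=0}^{n-k}(V_x^{x+k}-1)$, so the ergodic theorem gives $\liminf T_n/n\ge E_1Z_k-1$ for each $k$. Thus $T_n/n\to\infty$ and $\limsup X_n/n\le0$.

Let $\mu<\infty$. Then $V_x$ has law $\pi$ and $V_x=G_x(V_{x+1})$, so $(V_{-i})_{i\in\Z}$ is a stationary version of $Z$. In particular $\{x:V_x=1\}$ is unbounded in both directions. By \eqref{eq:DV} the walk is bounded below and visits each site finitely often. So it is transient, and it steps left from $x\ge0$ exactly $V_x-1$ times.

Let $x_0<x_1<\cdots$ be the sites $x\ge0$ with $V_x=1$. Between $T_{x_{k-1}}$ and $T_{x_k}$ the walk stays in $[x_{k-1},x_k]$ and makes all of its $2V_x-1$ crossings of each edge $\{x-1,x\}$ of this interval. The sequence $(V_x)_{x\ge0}$ is the time reversal of $Z$, and its excursions from $1$ are i.i.d.\ reversed excursions of $Z$. This identifies the law of the pairs, and the formula for $v$ follows from the law of large numbers.

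Finally, $T_1=1+2\sum_{x\le0}\mathcal D^1_x$. The terms vanish at and below the largest $x\le0$ with $V^1_x=1$. So \eqref{eq:DV} gives $ET_1\le E_1W$.
\end{proof}

\subsection{The forward branching-like process}

Let $S^x_m$ be the number of successes before the $m$-th failure at $x$, with $S^x_0=0$. Put $U_0=1$ and $U_{x+1}=S^x_{U_x}$. On $\{T_{-1}<\infty\}$, the walk makes exactly $U_x$ left steps from $x\ge0$ by time $T_{-1}$, so $T_{-1}=2\sum_xU_x-1$. For $m\ge1$ let $\Gamma(m)=\sum_{x\ge0}P(U_x=m)$ and $\bar\pi(m)=\sum_{k>m}\pi(k)$.

\begin{lem}\label{lem:dual}
Let $\mu<\infty$ and $\Sigma=\sum_{m\ge1}m\Gamma(m)\bar\pi(m)$. If $\Sigma=\infty$, the walk is not strongly transient. If $\Sigma<\infty$ and $E_1W<\infty$, it is strongly transient. Moreover,
\begin{equation}\label{eq:green}
 \sum_{m=1}^{k-1}\Gamma(m)=\frac{E_k\sigma}{\mu}\quad(k\ge2),\qquad\sum_{m\ge1}\Gamma(m)=\infty.
\end{equation}
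\end{lem}

\begin{proof}
For $m\ge0$ and $k\ge1$ we have $S^x_m<k$ if and only if $m<G_x(k)$. For $m\ge1$, both statements say that the $m$-th failure precedes the $k$-th success. Hence
\[
 \{T_{-1}<\infty\}=\{U_0<V_0\}=\{U_x<V_x\}\quad\text{for every }x\ge0.
\]
Now $U_x$ depends only on the sites below $x$, and $V_x$ only on the other sites. Therefore
\[
 \sum_{x\ge0}E[U_x;T_{-1}<\infty]=\Sigma.
\]
Given $X_1=\pm1$, the time $T^+-1$ has the law of $T_{\mp1}$, and both first steps have positive probability. Together with $ET_1\le E_1W$, this proves the first two claims.

The same duality gives $P(U_x<k)=P_k(Z_x>1)$. So $P(1\le U_x<k)=P_1(Z_x=1)-P_k(Z_x=1)$. By the renewal equation, for $k\ge2$ and $0<z<1$,
\[
 \sum_{x\ge0}z^xP(1\le U_x<k)=\frac{1-E_kz^\sigma}{1-E_1z^\sigma}.
\]
Letting $z\uparrow1$ gives the first identity in \eqref{eq:green}. The second holds because $P(U_x\ge1)=P_1(Z_x=1)\to1/\mu$.
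\end{proof}

\subsection{Proofs of the main results}

For $0<\kappa<\infty$ define
\begin{equation}\label{eq:ell}
 \ell(n)=E_1[Z_{\tau_n}^\kappa;\tau_n<\sigma],\qquad H(n)=n^{-\kappa}\ell(n).
\end{equation}
The following theorem is proved in Section~\ref{sec:tails}.

\begin{thm}\label{th:blp}
Assume {\rm(A1)--(A3)}.
\begin{enumerate}
\item[(a)] $E_m\sigma\ge ca_m$ for all $m$. If $\kappa<\gamma$, then $\mu=\infty$.
\item[(b)] If $\kappa>\gamma$, then $E_m\sigma\le C\sum_{1\le2^j\le m}a(2^j)$, and $E_1\sigma^p<\infty$ for $1\le p<\kappa/\gamma$. If $\kappa=\infty$, then $E_1W^p<\infty$ for all $p$.
\item[(c)] If $0<\kappa<\infty$, then $\ell$ is slowly varying, and for some $K>1$,
\begin{equation}\label{eq:occ}
 E_1\#\{i<\sigma:n\le Z_i<Kn\}\asymp a_nH(n).
\end{equation}
\item[(d)] If $0<\kappa<\infty$, then $P_1(W>2na_n)\asymp H(n)$. If also $\zeta$ is non-arithmetic, then $P_1(W>2na_n)\sim C_0H(n)$ for some $C_0\in(0,\infty)$. In that case the tail of $W$ is regularly varying with index $-\kappa/(1+\gamma)$.
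\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
If $\kappa=0$, then $\gamma>0$ and the walk is not transient by (a). In general, when $\mu<\infty$, \eqref{eq:green} gives
\begin{equation}\label{eq:Sig}
 \Sigma\le C\sum_{j\ge0}2^j\,\bar\pi(2^j)\,E_{2^{j+1}}\sigma .
\end{equation}
If $\kappa=\infty$, then $\bar\pi(m)\le E_1[W;W>m]$ decays faster than any power by (b), while $E_m\sigma$ grows at most polynomially. So all three properties hold.

Let $0<\kappa<\infty$. Summing \eqref{eq:occ} over $n=K^j$ shows that $\mu<\infty$ if and only if $\sum a_nH(n)/n<\infty$. In the same way, $E_1W<\infty$ if and only if $\sum a_nH(n)<\infty$. With Lemma~\ref{lem:cut} this proves the first two rows.

For the last row we may assume that $\mu<\infty$, since otherwise $\kappa\le\gamma$, the property fails and the series diverges. By \eqref{eq:occ} we have $\bar\pi(n)\ge ca_nH(n)$, and $\bar\pi(n)\asymp a_nH(n)$ if $\kappa>\gamma$. If $\kappa<1+\gamma$, then $n\bar\pi(n)\to\infty$, and $\Sigma=\infty$ by \eqref{eq:green}. If $\kappa>1+2\gamma$, then $E_1W<\infty$, and $\Sigma<\infty$ by \eqref{eq:Sig} and (b).

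It remains to consider $\gamma>0$ and $1+\gamma\le\kappa\le1+2\gamma$. Then $E_n\sigma\asymp a_n$ by (a) and (b). For a large integer $A$, \eqref{eq:green} therefore gives $\sum_{n\le m<An}\Gamma(m)\asymp a_n$. Summing over $n=A^j$, we see that $\Sigma<\infty$ if and only if $\sum a_n^2H(n)<\infty$. The latter condition also implies $E_1W<\infty$, and Lemma~\ref{lem:dual} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lim}]
\emph{Step 1.} We choose $b_n$ and $d_n$ so that
\begin{equation}\label{eq:sum}
 \frac1{b_n}\sum_{k\le nt/\mu}(W_k-d_n\sigma_k)\Rightarrow\mathcal S(t)\ \text{ in }J_1,\qquad
 \Big(\frac1n+\frac{d_n}{b_n}\Big)\max_{k\le Cn}\sigma_k\to0\ \text{ in probability}
\end{equation}
for every $C$.

By Theorem~\ref{th:blp}, $E_1W^2<\infty$ is equivalent to the condition in (iii), and it forces $s\ge2$. In this case take $d_n=1/v$ and $b_n^2=n\Var(W-\sigma/v)/\mu$, and apply Donsker's theorem. The variance is positive because $W$ is unbounded on $\{\sigma=2\}$.

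Otherwise $s\le2$, and $W$ lies in the domain of attraction of an $s$-stable law. For $s<2$ this is Theorem~\ref{th:blp}(d). For $s=2$, the two-sided bound in (d) and Karamata's theorem give $x^2P_1(W>x)=o(E_1[W^2\wedge x^2])$, which is the criterion for attraction to the normal law.

For $s<2$ choose $b_n$ with $nP_1(W>b_n)\to\mu$. For $s=2$ choose it with $nE_1[W^2\wedge b_n^2]\sim\mu b_n^2$. Let $\mu d_n$ be $0$, $E_1[W\wedge b_n]$ or $E_1W$ according as $s<1$, $s=1$ or $s>1$. Skorokhod's functional limit theorem for i.i.d.\ sums \cite[Section 4.5]{Wh} gives the first part of \eqref{eq:sum} with $\mu$ in place of $\sigma_k$.

If $s<1$, this suffices, as $\mu<\infty$. If $s\ge1$, then $E_1\sigma^p<\infty$ for some $p>s$, because $s<\kappa/\gamma$. Hence
\[
 \max_{k\le Cn}|\sigma_1+\dots+\sigma_k-k\mu|=o(b_n/d_n)\quad\text{in probability.}
\]
For $s<2$ this is the Marcinkiewicz--Zygmund law, and for $s=2$ it holds because $b_n/\sqrt n\to\infty$. This proves \eqref{eq:sum}. The stated properties of $b_n$ and $d_n$, including (iii) and (iv), follow from their definitions and (d).

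\emph{Step 2.} Let $k(y)$ be the largest $k$ with $x_k\le y$, or $0$ if there is none. Then $k(nt)/n\to t/\mu$ locally uniformly a.s. So \eqref{eq:sum} gives \eqref{eq:Tlim} with $T_{x_{k(nt)}}$ in place of $T_{\fl{nt}}$.

These two non-decreasing functions of $t$ agree at the points $x_k/n$. Apart from a negligible initial piece, their completed graphs can therefore be parametrized with equal space coordinates and with time coordinates differing by at most $\max\sigma_k/n$. After centering and scaling, their $M_1$ distance on a bounded interval is at most $(1/n+d_n/b_n)\max\sigma_k+o(1)$. This proves \eqref{eq:Tlim}.

\emph{Step 3.} We use two facts about the inverse $f^{-1}(t)=\inf\{u:f(u)>t\}$ of unbounded non-decreasing functions \cite[Corollary 13.6.4 and Theorem 13.7.1]{Wh}.
\begin{itemize}
\item If $f_n\to f$ in $M_1$ and $f$ is strictly increasing, then $f_n^{-1}\to f^{-1}$ locally uniformly.
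\item If $c_n\to\infty$ and $c_n(f_n-\mathrm{id})\to f$ in $M_1$ with $f(0)=0$, then $c_n(f_n^{-1}-\mathrm{id})\to-f$ in $M_1$.
\end{itemize}
For $s<1$ take $f_n(t)=T_{\fl{nt}}/b_n$. For $s\ge1$ take $f_n(t)=T_{\fl{nt}}/(nd_n)$ and $c_n=nd_n/b_n$. When $s=1$, $c_n\to\infty$ by Karamata's theorem. We obtain (i) and (ii) for the running maximum of $X$. While this maximum is at most $Cn$, it exceeds $X$ by at most $T_{x_0}+\max_{k\le Cn+1}\sigma_k$, which is negligible by \eqref{eq:sum}.
\end{proof}

\section{Proofs of Theorems~\ref{th:blp} and~\ref{th:ell}}\label{sec:tails}

We assume (A1)--(A3) throughout this section.

\subsection{Drift and occupation estimates}

Call $f$ a \emph{test function} if it is bounded, continuous, smooth near $0$, and $f(0)=0$. For every test function the limit
\begin{equation}\label{eq:gen}
 \mathcal Af=\lim_{m\to\infty}a_mEf(\chi_m)
\end{equation}
exists. If $a_m\equiv1$, it equals $Ef(\zeta)$, and we let $\zeta_t$ be the sum of the first $\fl t$ terms of an i.i.d.\ sequence of copies of $\zeta$.

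If $a_m\to\infty$, we use the convergence criterion for row-wise i.i.d.\ arrays \cite[Corollary 15.16]{Ka}. It says that $\zeta$ is the time-one value of a L\'evy process $(\zeta_t)$, and that the tails and the two truncated moments of $\chi_m$, multiplied by $a_m$, converge to the corresponding characteristics of $(\zeta_t)$. So \eqref{eq:gen} holds, and $\mathcal Af$ is the generator of $(\zeta_t)$ applied to $f$ at $0$. In both cases
\begin{equation}\label{eq:two}
 \sup_ma_mE[\chi_m^2\wedge1]<\infty .
\end{equation}

Put $\Psi_m(\beta)=a_m(Ee^{\beta\chi_m}-1)$. Let $\Psi(\beta)$ be $Ee^{\beta\zeta}-1$ if $a_m\equiv1$, and $\log Ee^{\beta\zeta}$ otherwise. By strict convexity, $\Psi<0$ on $(0,\kappa)$ and $\Psi>0$ on $(\kappa,\infty)$.

For $\beta>0$ the test functions $f_L(y)=e^{\beta(y\wedge L)}-1$ satisfy $\mathcal Af_L\uparrow\Psi(\beta)$ as $L\to\infty$, by monotone convergence and the L\'evy--Khintchine formula. If $\beta<\alpha$ and $L\ge1$, then (A3) gives $a_mE[e^{\beta\chi_m};\chi_m>L]\le Ce^{-(\alpha-\beta)L}$. Hence
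\begin{equation}\label{eq:Psi}
 \Psi_m(\beta)\to\Psi(\beta)\qquad(0<\beta<\alpha).
\end{equation}
Similarly, (A3) gives $\Psi(\alpha)<\infty$. Thus $\Psi(\kappa)=0$ if $\kappa<\infty$.

Let $h(n)=P_1(\tau_n<\sigma)$, which is positive by (A1), and let $N_j=\#\{i<\sigma:2^j\le Z_i<2^{j+1}\}$ for $j\ge0$.

\begin{lem}\label{lem:up}
Let $0<\beta<\kappa$ and $p\ge1$. Then $\sigma<\infty$ a.s., and for all $m,n,j$,
\[
 P_m(\tau_n<\sigma)\le C(m/n)^\beta,\qquad E_mN_j^p\le Ca(2^j)^pP_m(\tau_{2^j}<\sigma).
\]
\end{lem}

\begin{proof}
By \eqref{eq:Psi} there is $m_1$ such that $E_mZ_1^\beta-m^\beta\le-cm^\beta/a_m+C\ind{m\le m_1}$ for all $m$. Each visit to $[1,m_1]$ is followed by a jump to $1$ with probability at least $P(F_{m_1}=0)>0$. So the expected number of such visits before $\sigma$ is bounded. For every stopping time $\varrho\le\sigma$ and every $k$, optional stopping gives
\[
 E_mZ_{\varrho\wedge k}^\beta+cE_m\sum_{i<\varrho\wedge k}\frac{Z_i^\beta}{a(Z_i)}\le Cm^\beta .
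\]
The choice $\varrho=\tau_n\wedge\sigma$ gives the first bound. Since $\tau_n\wedge\sigma<\infty$ a.s., it also gives $\sigma<\infty$ a.s.

The choice $\varrho=\sigma$ gives $E_mN_j\le Ca(2^j)$ for $2^j\le m<2^{j+1}$. Let $L=\lceil2Ca(2^j)\rceil$. By Markov's inequality and the strong Markov property, $P_m(N_j>kL)\le2^{-k}P_m(N_j>0)$ for all $m$ and $k$. The second bound follows.
\end{proof}

\begin{lem}\label{lem:low}
If $\beta>\kappa$, then $h(n)\ge c(m/n)^\beta h(m)$ for $1\le m\le n$.
\end{lem}

\begin{proof}
Choose $L$ with $\mathcal Af_L>0$ and put $K=e^L$. By \eqref{eq:gen} there is $m_1\ge2$ with $E_k(Z_1\wedge Kk)^\beta\ge k^\beta$ for $k\ge m_1$. So $(Z_i\wedge Kn)^\beta$ is a bounded submartingale until $Z$ leaves $[m_1,n)$. For $2m_1\le k\le n$ we get
\[
 k^\beta\le m_1^\beta+(Kn)^\beta P_k(\tau_n<\sigma),
\]
and thus $P_k(\tau_n<\sigma)\ge c(k/n)^\beta$. For $m\ge2m_1$ the claim follows from the strong Markov property at $\tau_m$. Smaller $m$ only change the constant.
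\end{proof}

\begin{lem}[Overshoot]\label{lem:over}
If $0<\kappa<\infty$, then $E_1[Z_{\tau_n}^\alpha\mid\tau_n<\sigma]\le Cn^\alpha$. In particular $h\asymp H$.
\end{lem}

\begin{proof}
If $Z_{\tau_n}>en$, then the last step multiplied $Z$ by more than $e$. By (A3) and Lemma~\ref{lem:up},
\[
 E_1[Z_{\tau_n}^\alpha;\tau_n<\sigma]\le(en)^\alpha h(n)+CE_1\sum_{i<\tau_n\wedge\sigma}\frac{Z_i^\alpha}{a(Z_i)}
 \le(en)^\alpha h(n)+C\sum_{2^j<n}2^{j\alpha}h(2^j).
\]
Lemma~\ref{lem:low} with $\beta\in(\kappa,\alpha)$ bounds the last sum by $Cn^\alpha h(n)$.
\end{proof}

\subsection{L\'evy approximation}

Let $\eta_k=\sum_{i<k}1/a(Z_i)$, and let $\hat Z(t)=Z_k$ for $\eta_k\le t<\eta_{k+1}$. Set $\hat Z(t)=1$ if $t\ge\sup_k\eta_k$. Part (i) below is a variant of a result in \cite[Section 3]{BK}.

\begin{lem}\label{lem:levy}
Under $P_m$, as $m\to\infty$, the following hold.
\begin{enumerate}
\item[(i)] $\log(\hat Z(\cdot)/m)$ converges in law to $(\zeta_t)$ in the $J_1$ topology.
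\item[(ii)] There are $c,K$ such that $P_m(m/K\le Z_i\le Km\text{ for }0\le i\le ca_m)\ge1/2$ for large $m$.
\item[(iii)] If $\kappa>0$, then $W/(2ma_m)$ converges in law to $I=\int_0^\infty e^{(1+\gamma)\zeta_t}\,dt<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $a_m\equiv1$, this follows from (A2) by induction on the number of steps. Let $a_m\to\infty$. We use the functional limit theorem for adapted triangular arrays \cite[Theorem VIII.2.17 and Section VIII.2e]{JS}. It gives convergence to $(\zeta_t)$ under the following condition. For each test function $f$, the conditional expectations of $f(\text{increment})$, summed over the steps made by time $t$, converge to $t\mathcal Af$ locally uniformly in $t$, and the sum of their squares tends to $0$.

Modify the process after $Z$ first leaves $[\sqrt m,m^2]$: from then on use i.i.d.\ increments distributed as $\chi_m$, at time spacing $1/a_m$. By \eqref{eq:gen}, each conditional expectation equals $\mathcal Af+o(1)$ times the preceding holding time, uniformly over the steps. The holding times tend to $0$ uniformly. So the modified process converges. It follows that the modification occurs before any fixed time with vanishing probability.

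(ii) By (i), for a suitable $K$, $\hat Z$ stays in $[m/K,Km]$ up to time $1$ with probability at least $1/2$. In this range the holding times are at most $C/a_m$.

(iii) Since $\kappa>0$, $\zeta_t$ tends to $-\infty$ at least linearly, so $I<\infty$. Fix an integer $T$. With probability tending to $1$, $\hat Z$ does not reach $1$ by time $T$. We have
\[
 \sum_{i<k}(2Z_i-1)=\int_0^{\eta_k}(2\hat Z(t)-1)\,a(\hat Z(t))\,dt .
\]
So the steps completed by time $T$ contribute to $W/(2ma_m)$ an amount which converges in law to $\int_0^Te^{(1+\gamma)\zeta_t}dt$. The remainder is distributed as $W/(2ma_m)$ under $P_k$ with $k=\hat Z(T)$.

Let $W_{<n}$ be the part of $W$ coming from states below $n$. By Lemma~\ref{lem:up}, $E_kW_{<n}\le C\sum_{2^j<n}2^ja(2^j)\le Cna(n)$. Hence for $k\le\e^2m$, $y>0$ and a fixed $\beta\in(0,\kappa)$,
\[
 P_k(W>yma_m)\le P_k(\tau_{\e m}<\sigma)+\frac{E_kW_{<\e m}}{yma_m}\le C\e^\beta+\frac{C\e^{1+\gamma}+o(1)}y .
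\]
Also $\limsup_mP_m(\hat Z(T)>\e^2m)\le P(e^{\zeta_T}\ge\e^2)$. Let $T\to\infty$ and then $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:blp}(a),(b)]
Lemma~\ref{lem:levy}(ii) gives $E_m\sigma\ge ca_m$. If $\kappa<\beta<\gamma$, then by Lemma~\ref{lem:low},
\[
 \mu\ge h(n)\inf_{m\ge n}E_m\sigma\ge cn^{-\beta}a_n\to\infty .
\]
For (b), note that $\sigma=\sum_jN_j$ and $W\le\sum_j2^{j+2}N_j$. For every $\beta\in(0,\kappa)$, Lemma~\ref{lem:up} gives
\[
 (E_mN_j^p)^{1/p}\le Ca(2^j)\min\{1,(m/2^j)^{\beta/p}\}.
\]
All three claims follow from Minkowski's inequality.
\end{proof}

\subsection{The slowly varying function}

From now on $0<\kappa<\infty$, and we fix $\beta\in(\kappa,\alpha)$.

\begin{lem}\label{lem:u}
Let $g$ be regularly varying with index $\kappa$, with $g(1)=1$ and $(y/x)^{\kappa/2}\le g(y)/g(x)\le(y/x)^\beta$ for $1\le x\le y$. Put
\[
 u(n)=E_1[g(Z_{\tau_n})-1;\tau_n<\sigma],\qquad
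 \psi(m)=a_m\Big(\frac{E_mg(Z_1)}{g(m)}-1\Big),\qquad
 \e_j^\pm=\max_{2^j\le m<2^{j+1}}\psi(m)^\pm .
\]
Then $u(n)\sim g(n)H(n)$. For $k\ge1$ and $2^k\le n\le2^{k+1}$,
\begin{equation}\label{eq:ratio}
 -C\sum_{j=0}^k2^{-(k-j)\kappa/2}\e_j^-\le\frac{u(n)}{u(2^k)}-1\le C\sum_{j=0}^k2^{-(k-j)\kappa/2}\e_j^+ .
\end{equation}
\end{lem}

\begin{proof}
We have $g(xn)/g(n)\to x^\kappa$ locally uniformly, and $g(xn)/g(n)\le x^\beta$ for $x\ge1$. By Lemma~\ref{lem:over}, the variables $(Z_{\tau_n}/n)^\beta$ are uniformly integrable given $\tau_n<\sigma$. This proves the first claim.

The time $\tau_n\wedge\sigma$ has finite mean and $g-1$ vanishes at $1$. So Dynkin's formula gives
\[
 u(n)-u(2^k)=E_1\sum_{\tau_{2^k}\le i<\tau_n\wedge\sigma}\frac{g(Z_i)\psi(Z_i)}{a(Z_i)} .
\]
Apply the strong Markov property at $\tau_{2^k}$ and the bound $\sup_mE_mN_j\le Ca(2^j)$. The states in $[2^j,2^{j+1})$ contribute between $-Ch(2^k)g(2^j)\e_j^-$ and $Ch(2^k)g(2^j)\e_j^+$, and only $j\le k$ occur. Now divide by $u(2^k)\ge cg(2^k)h(2^k)$.
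\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:blp}(c)]
Take $g(x)=x^\kappa$. Then $u\sim\ell$ and $\psi(m)=\Psi_m(\kappa)\to0$. So both bounds in \eqref{eq:ratio} tend to $0$, and $\ell$ is slowly varying.

The upper bound in \eqref{eq:occ} follows from Lemma~\ref{lem:up} and $h\asymp H$. For the lower bound let $K_1$ be the constant $K$ of Lemma~\ref{lem:levy}(ii). By Lemma~\ref{lem:over} there is $K_2$ such that, with probability at least $h(K_1n)/2$, the chain enters $[K_1n,K_2n]$ before $\sigma$. With probability at least $1/2$ it then spends at least $ca_n$ steps in $[n,K_1K_2n]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ell}]
The $\Psi_m$ are convex and vanish at $0$. So \eqref{eq:Psi} gives the existence, uniqueness and convergence of $\kappa_m$. It also shows that the $\Psi_m$ are uniformly Lipschitz on $[\kappa/2,\beta]$. Enlarge $m_0$ so that $\kappa_m\in[\kappa/2,\beta]$ for $m\ge m_0$, and put $\kappa_m=\kappa$ for $m<m_0$. For $j\ge0$ let $o_j$ be the maximum appearing in \eqref{eq:osc}.

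Let $q$ be the piecewise linear function with $q(j\log2)=\kappa_{2^j}$, and put
\[
 g(x)=\exp\int_0^{\log x}q(y)\,dy .
\]
This $g$ satisfies the hypotheses of Lemma~\ref{lem:u}. By \eqref{eq:osc}, $\log g(n)-\sum_{m\le n}\kappa_m/m$ converges. So it suffices to show that $\sum_j(\e_j^++\e_j^-)<\infty$. Indeed, the bounds in \eqref{eq:ratio} are then summable in $k$, and as $u>0$, $u(n)$ has a limit in $(0,\infty)$.

Let $2^j\le m<2^{j+1}$, $\chi=\chi_m$, and $w(y)=\max\{e^{\beta y},e^{\kappa y/2}\}$. On $[k\log2,(k+1)\log2]$ the slope of $q$ is at most $o_k/\log2$ in absolute value. Therefore
\[
 \Big|\frac{g(me^\chi)}{g(m)}-e^{q(\log m)\chi}\Big|\le Cw(\chi)\,|\chi|\,(|\chi|\wedge1)\sum_{k:\,|k-j|\le2|\chi|+1}o_k .
\]
For small $c>0$, the quantity $a_mE[w(\chi)|\chi|(|\chi|\wedge1)e^{2c|\chi|}]$ is bounded in $m$, by \eqref{eq:two} and (A3). Also $|\Psi_m(q(\log m))|\le C|q(\log m)-\kappa_m|\le Co_j$ for $m\ge m_0$. Hence
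\[
 |\psi(m)|\le C\sum_{k\ge0}e^{-c|k-j|}o_k\qquad(m\ge m_0),
\]
and the right side is summable in $j$.
\end{proof}

\subsection{The tail of the total progeny}

We use the Kesten--Goldie theorem \cite{Ke}, \cite[Theorem 4.1]{Go} in the following form. Let $A,B>0$ and $s>0$ satisfy $EA^s=1$, $E[A^s\log^+A]<\infty$ and $EB^s<\infty$, and let $\log A$ be non-arithmetic. If $I$ is independent of $(A,B)$ and has the same law as $B+AI$, then $P(I>t)\sim C_0t^{-s}$ with $C_0\in(0,\infty)$.

For non-arithmetic $\zeta$, this applies to the variable $I$ of Lemma~\ref{lem:levy} with
\[
 s=\frac\kappa{1+\gamma},\qquad A=e^{(1+\gamma)\zeta_1},\qquad B=\int_0^1e^{(1+\gamma)\zeta_t}dt .
\]
The moment conditions follow from $\Psi(\kappa)=0$, $\Psi(\alpha)<\infty$, and Doob's inequality for the martingale $e^{\kappa\zeta_t}$.

\begin{proof}[Proof of Theorem~\ref{th:blp}(d)]
Fix $p>s\vee1$. The function $na_nH(n)^{1/p}$ is regularly varying with positive index. So Lemma~\ref{lem:up} and Minkowski's inequality give
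\begin{equation}\label{eq:mink}
 (E_1W_{<n}^p)^{1/p}\le C\sum_{2^j<n}2^ja(2^j)H(2^j)^{1/p}\le Cna(n)H(n)^{1/p}.
\end{equation}
Hence $P_1(W>2na_n)\le h(n)+P_1(W_{<n}>2na_n)\le CH(n)$. By Lemma~\ref{lem:levy}(ii) applied at time $\tau_n$, $P_1(W>cna_n)\ge h(n)/2$. Replacing $n$ by a large multiple of $n$ gives the lower bound.

Now let $\zeta$ be non-arithmetic. Fix $\e\in(0,1)$ and let $\tau=\tau_{\e n}$. Write $W=W'+W''$, where $W'$ is the sum over $i<\tau\wedge\sigma$. Since $W'\le W_{<\e n}$, \eqref{eq:mink} gives for every $y>0$
\begin{equation}\label{eq:W1}
 \limsup_{n\to\infty}\frac{P_1(W'>2yna_n)}{H(n)}\le Cy^{-p}\e^{(1+\gamma)p-\kappa},
\end{equation}
which tends to $0$ with $\e$.

Put $\phi_y(x)=P(x^{1+\gamma}I>y)$. Let $0<y_1<y<y_2$. By Lemma~\ref{lem:levy}(iii), uniformly for $m/n$ in compact subsets of $(0,\infty)$,
\[
 \phi_{y_2}(m/n)-o(1)\le P_m(W>2yna_n)\le\phi_{y_1}(m/n)+o(1).
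\]
Given $\tau<\sigma$, the ratio $Z_\tau/n$ is at least $\e$, and it is tight by Lemma~\ref{lem:over}. Also $h(\e n)=O(H(n))$. So, up to errors $o(H(n))$, the probability $P_1(W''>2yna_n)$ lies between the two numbers $E_1[\phi_{y_i}(Z_\tau/n);\tau<\sigma]$, $i=1,2$.

By the Kesten--Goldie theorem, for each $\eta>0$ there is $C_\eta$ such that
\[
 |\phi_{y_i}(x)-C_0y_i^{-s}x^\kappa|\le\eta x^\kappa+C_\eta x^\alpha\qquad(x>0,\ i=1,2).
\]
By the slow variation of $\ell$ and by Lemma~\ref{lem:over},
\[
 E_1[(Z_\tau/n)^\kappa;\tau<\sigma]=n^{-\kappa}\ell(\e n)\sim H(n),\qquad
 E_1[(Z_\tau/n)^\alpha;\tau<\sigma]\le C\e^{\alpha-\kappa}n^{-\kappa}\ell(\e n).
\]
Let $n\to\infty$, $\e\to0$, $\eta\to0$ and $y_1,y_2\to y$, in this order. We obtain
\[
 \lim_{\e\to0}\limsup_{n\to\infty}\Big|\frac{P_1(W''>2yna_n)}{H(n)}-C_0y^{-s}\Big|=0\qquad(y>0).
\]
With \eqref{eq:W1} this gives $P_1(W>2na_n)\sim C_0H(n)$. The last claim of (d) follows because $2na_n$ is regularly varying with index $1+\gamma$.
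\end{proof}

\section{Proofs of Corollaries~\ref{cor:noncrit}--\ref{cor:drift}}\label{sec:verify}

\subsection{Ellipticity and the non-critical case}

Under \eqref{E}, given $\w$, the variable $F_m$ is dominated by $j_0$ plus a sum of $m$ independent geometric variables with a fixed parameter. So there are $c,K$ such that a.s.
\begin{equation}\label{eq:exp}
 P(1+F_m>ym\mid\w)\le e^{-cym}\qquad(y\ge K,\ m\ge1).
\end{equation}

\begin{lem}\label{lem:ell}
{\rm(A2)} and \eqref{E} imply {\rm(A3)} for every $\alpha$.
\end{lem}

\begin{proof}
Use \eqref{eq:two}, which relies only on (A2), on $\{1<\chi_m\le\log K\}$. Use \eqref{eq:exp} on $\{\chi_m>\log K\}$, noting that $a_m$ grows at most polynomially.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noncrit}]
The frequency of successes tends to $\bar p$ a.s. Hence $m/(m+F_m)\to\bar p$ and $\chi_m\to\zeta$ a.s. If $\bar p\ge1/2$ a.s., then $\zeta\le0$ and $\kappa=\infty$.
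\end{proof}

\subsection{Mean and variance in the critical case}

Call a sequence $r(m)$ \emph{dyadically summable} if $\sum_j\max_{2^j\le m\le2^{j+1}}|r(m)|<\infty$. This implies $\sum_m|r(m)|/m<\infty$.

\begin{lem}\label{lem:diff}
Assume {\rm(A1)} and \eqref{E}. Suppose that $1+F_m-m=M_m+R_m$, where $EM_m=0$, $\sup_mE|R_m|<\infty$, and $\theta_m:=ER_m\to\theta$. Suppose also that for some $\nu>0$,
\[
 \e(m):=m^{-1/4}+\Big|\frac{EM_m^2}m-\nu\Big|+\frac{E[M_m^2;|M_m|>m^{3/4}]}m+\frac{E[|R_m|(|R_m|\wedge m)]}m\to0 .
\]
Then {\rm(A2)} and {\rm(A3)} hold with $a_m=m$ and $\zeta\sim N(\theta-\nu/2,\nu)$, so that $\kappa=(1-2\theta/\nu)^+$. If $\kappa>0$, then $\kappa_m=1-2\theta_m/\nu+O(\e(m))$.
\end{lem}

\begin{proof}
Let $\phi$ be bounded and measurable, with $\phi(y)=\phi_1y+\phi_2y^2+O(|y|^3)$ near $0$. For all $x,r$ and $0<\eta\le1$,
\[
 |\phi(x+r)-\phi_1(x+r)-\phi_2x^2|\le C\big[\eta(x^2+|r|)+x^2\ind{|x|>\eta}+|r|(|r|\wedge1)\big].
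\]
Indeed, if $|r|>1$, the left side is at most $C(|r|+x^2)$. If $|r|\le1$ and $|x|>\eta$, it is at most $C(x^2+r^2)$. Otherwise it is at most $C(|x|^3+|xr|+r^2)$. Taking $x=M_m/m$, $r=R_m/m$ and $\eta=m^{-1/4}$, we get
\begin{equation}\label{eq:taylor}
 mE\phi(e^{\chi_m}-1)=\phi_1\theta_m+\phi_2\nu+O(\e(m)).
\end{equation}
Only the values of $\phi$ on $(-1,\infty)$ matter. The choice $\phi(y)=(1+y)^{it}-1$ shows that $(Ee^{it\chi_m})^m\to\exp(it(\theta-\nu/2)-\nu t^2/2)$. This is (A2), and (A3) follows from Lemma~\ref{lem:ell}.

Next take $\phi(y)=((1+y)\wedge K)^\beta-1$ and use \eqref{eq:exp}. Uniformly for $\beta$ in compact subsets of $(0,\infty)$,
\[
 \Psi_m(\beta)=\beta\theta_m+\tfrac\nu2\beta(\beta-1)+O(\e(m)).
\]
Setting $\beta=\kappa_m$ gives the last claim.
\end{proof}

\subsection{Regenerative stacks}

\begin{proof}[Proof of Corollary~\ref{cor:reg}]
Let $Y_i=\sum_{j\in B_i}y_j$, and let $J_i$ be the number of successes in $B_i$. Then $EY_1=0$, $\bar J:=EJ_1=E\lambda_1/2$, and $\nu=EY_1^2/\bar J$, which is positive by ellipticity. Let $B_N$ be the block containing the $m$-th success. Let $O_m$ be the sum of the $y_j$ over the part of $B_N$ after that success. Then
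\[
 1+F_m-m=M_m+R_m,\qquad M_m=\sum_{i=1}^NY_i,\qquad R_m=1+Y_0-O_m .
\]
We show that $\e(m)+|\theta_m-\theta|\le Cr(m)$, where
\[
 r(m)=m^{-1/4}+E[\lambda_0;\lambda_0>\sqrt m]+E[\lambda_1^2;\lambda_1>\sqrt m].
\]

\emph{Step 1: renewal estimate.} Let $w(n)=\sum_{i\ge0}P(J_0+\dots+J_i=n)$. For an aperiodic integer renewal process whose steps have finite variance and whose delay has finite mean, the renewal probabilities converge at rate $O(1/n)$ \cite{Pi}. Here $P(J_1=1)>0$, and steps of size zero only multiply $w$ by a constant. So
\begin{equation}\label{eq:ren}
 |w(n)-1/\bar J|\le C/(n+1).
\end{equation}
In particular $EN=\sum_{n<m}w(n)=m/\bar J+O(\log(m+1))$. Also $EN^2\le Cm^2$, since $N$ is dominated by a sum of $m$ geometric variables.

\emph{Step 2: the martingale part.} Wald's identities give $EM_m=0$ and $EM_m^2=EN\cdot EY_1^2=\nu m+O(\log(m+1))$. Write $M_m=M'+M''$, where $M'$ is the sum of the centered variables $Y_i\ind{|Y_i|\le\sqrt m}$, $1\le i\le N$. Their fourth moments are at most $Cm$. So the Burkholder--Rosenthal inequality gives $E(M')^4\le Cm^2$. Wald's second identity gives $E(M'')^2\le Cmr(m)$. Since
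\[
 M_m^2\ind{|M_m|>t}\le4(M'')^2+4(M')^2\ind{|M'|>t/2},
\]
we obtain $E[M_m^2;|M_m|>m^{3/4}]\le Cmr(m)$.

\emph{Step 3: the remainder.} On $\{J_1\ge i\}$ let $O^{(i)}$ be the sum of the $y_j$ over the part of $B_1$ after its $i$-th success. Note that $J_1\le\lambda_1$ and $|O^{(i)}|\le\lambda_1$. Decomposing according to the number of successes before $B_N$ gives
\[
 Ef(O_m)=E[f(O_m);J_0\ge m]+\sum_{i=1}^mw(m-i)E[f(O^{(i)});J_1\ge i].
\]
With $f(x)=|x|$ this gives $E|O_m|\le E\lambda_0+CE\lambda_1^2$. With $f(x)=|x|(|x|\wedge m)$ it gives
\[
 E[|R_m|(|R_m|\wedge m)]\le C\big(1+E[\lambda_0(\lambda_0\wedge m)]+E[\lambda_1^2(\lambda_1\wedge m)]\big)\le Cmr(m).
\]
With $f(x)=x$, split the sum at $i=m/2$ and use \eqref{eq:ren}. This gives
\[
 \Big|EO_m-\frac1{\bar J}\sum_{i\ge1}E[O^{(i)};J_1\ge i]\Big|\le E[\lambda_0;\lambda_0\ge m]+\frac Cm+CE[\lambda_1^2;\lambda_1>m/2]\le Cr(m).
\]
The series on the left equals $E\sum\xi(i)y_j$ over the pairs $i<j$ in $B_1$. So $|\theta_m-\theta|\le Cr(m)$, with $\theta$ as in \eqref{eq:par}.

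\emph{Step 4: conclusion.} Since $r(m)\to0$, Lemma~\ref{lem:diff} gives the first claim of (i). Reflection preserves $\nu$ and replaces $(\xi(i),y_j)$ by $(1-\xi(i),-y_j)$. Hence
\[
 \theta+\tilde\theta=2+\frac1{\bar J}E\sum_{\substack{i,j\in B_1\\ i<j}}y_iy_j=2+\frac{EY_1^2-E\lambda_1}{2\bar J}=1+\frac\nu2,
\]
which is equivalent to $\delta+\tilde\delta=1-2/\nu$.

Under the hypothesis of (ii), $r$ is dyadically summable. If $\delta>0$, so is $\kappa_m-\delta$, and Theorem~\ref{th:ell} gives $H(n)\sim cn^{-\delta}$. Now apply Theorems~\ref{th:crit} and~\ref{th:lim}.
\end{proof}

\subsection{Stacks with finite drift}

For any stack satisfying \eqref{E}, let $t_m=m+F_m$ be the time of the $m$-th success. Then
\begin{equation}\label{eq:mart}
 F_m-m=M_m-\Delta_{t_m},\qquad M_m=2\sum_{j\le t_m}(\w(j)-\xi(j)).
\end{equation}
Given $\w$, $M_m$ is a stopped martingale with bounded increments. By \eqref{eq:exp}, optional stopping and Burkholder's inequality, for every $p\ge2$,
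\begin{equation}\label{eq:mom}
 E[M_m\mid\w]=0,\qquad EM_m^2=Et_m-E\sum_{j\le t_m}(2\w(j)-1)^2,\qquad E[|M_m|^p\mid\w]\le Cm^{p/2}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:drift}]
(i) Take $R_m=1-\Delta_{t_m}$. By dominated convergence, $\theta_m\to1-\delta$ and the last term of $\e(m)$ tends to $0$. By \eqref{eq:mom} the third term is $O(m^{-1/2})$. Next, $Et_m=2m-E\Delta_{t_m}=2m+O(1)$. Since $\w(j)\to1/2$ a.s., \eqref{eq:exp} gives $E\sum_{j\le t_m}(2\w(j)-1)^2=o(m)$. So Lemma~\ref{lem:diff} applies with $\nu=2$.

(ii) Now $EM_m^2=2m+O(1)$ and $\e(m)\le C(m^{-1/4}+E[\Lambda;\Lambda>\sqrt m])$, which is dyadically summable. Lemma~\ref{lem:diff} gives $\kappa_m=E\Delta_{t_m}+O(\e(m))$. By \eqref{eq:exp},
\[
 |E\Delta_{t_m}-E\Delta_m|\le\sum_{m<j\le(K+1)m}E|2\w(j)-1|+e^{-cm}E\Lambda,
\]
which is also dyadically summable. Since $E\Delta_m$ has bounded variation, \eqref{eq:osc} holds, and Theorem~\ref{th:ell} gives the claim.

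(iii) By Theorem~\ref{th:crit}, it is enough to show that $\liminf\ell(n)>0$ when $\delta\in\{2,3\}$. For $\eta\le1/4$ and $x+r>-1$,
\[
 (1+x+r)^\delta-1-\delta(x+r)\ge\tfrac12\delta(\delta-1)x^2-C\eta(x^2+|r|)-Cx^2\ind{|x|>\eta}.
\]
If $|x|,|r|\le\eta$, this is Taylor's formula. Otherwise the left side is non-negative and the right side is not positive.

Here $\theta_m\ge1-\delta$ and $EM_m^2=2m+O(1)$. Substituting as in Lemma~\ref{lem:diff}, we get
\[
 \Psi_m(\delta)\ge\delta(1-\delta)+\delta(\delta-1)-Cm^{-1/4}=-Cm^{-1/4}.
\]
So for $g(x)=x^\delta$ the lower bound in \eqref{eq:ratio} is summable in $k$. Hence $\liminf\ell(n)>0$.
\end{proof}

\appendix

\section{Details of Examples~\ref{ex:gamma} and~\ref{ex:jump}}

\emph{Example~\ref{ex:gamma}.} Let $y=(F_m-m)/m$ and $\e=(2m)^{-\gamma/2}$. Then $t_m=2m(1+y/2)$, and \eqref{eq:mart} reads
\[
 y=M_m/m-2A\e(1+y/2)^{1-\gamma/2}-2B\e^2(1+y/2)^{1-\gamma}+O(1/m).
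\]
By \eqref{eq:exp} and \eqref{eq:mom}, $y$ is bounded in every $L^p$ and $\|M_m/m\|_p=o(\e)$. Hence $\|y\|_p=O(\e)$, and then $\|y+2A\e\|_p=o(\e)$. So $Ey^2\sim4\e^2$ and $E|y|^3=o(\e^2)$. Taking expectations in the display gives
\[
 Ey=-(1-\gamma/2)\e E[Ay]-2B\e^2+o(\e^2)=(2-\gamma-2B)\e^2+o(\e^2).
\]
We have $e^{\chi_m}=1+y+1/m$ and $1/m=o(\e^2)$. A Taylor expansion of $Ee^{it\chi_m}$ now gives (A2) with $a_m=\lceil(2m)^\gamma\rceil$ and $\zeta\sim N(-\gamma-2B,4)$. Thus $\kappa=(B+\gamma/2)^+$.

\medskip

\emph{Example~\ref{ex:jump}.} On $\{N\le m/3\}$ we have $\Delta_{t_m}=D$ for large $m$. Under the law conditioned on this event, \eqref{eq:mom} gives $EM_m^2=2m+O(\log m)$. So \eqref{eq:taylor} holds for this law with $\theta_m=1-D$ and $\nu=2$.

On $(1/3,\infty]$ the measures $mP(N/m\in du)$ converge weakly to $u^{-2}du$. When $N/m\to u$, the law of large numbers gives $F_m/m\to r(u)$ in probability. Here $r(u)=1$ for $u\le1$ and $r(u)=\min\{(1+u)/2,2\}$ for $u\ge1$. Adding the two contributions gives (A2) with $a_m=m$, a non-arithmetic $\zeta$, and
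\[
 \Psi(\beta)=\beta(\beta-D)+\int_1^\infty(r(u)^\beta-1)u^{-2}\,du .
\]

By \eqref{eq:Psi}, $\theta=\Psi(1)$ and $\nu=\Psi(2)-2\Psi(1)$. So $\delta=1-2\theta/\nu$ is an increasing affine function of $D$. It is the non-zero root of the quadratic $Q(\beta)=\theta\beta+\nu\beta(\beta-1)/2$, which agrees with $\Psi$ at $0$, $1$ and $2$. Since $\Psi'''>0$, we have $\Psi>Q$ on $(2,\infty)$.

Thus $\Psi(2)<0<\Psi(4)$ when $\delta=4$, and by continuity also when $\delta$ is slightly larger than $4$. For such $D$ we have $2<\kappa<4$, and Theorem~\ref{th:lim} gives a stable limit of index $\kappa/2<2$.

\end{document}
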